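\documentclass[leqno,a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\Pa{\mathbf P}
\newcommand\Ea{\mathbf E}
\newcommand\Pb{\mathbb P}
\newcommand\Eb{\mathbb E}
\newcommand\Ph{\widehat{\mathbf P}}
\newcommand\Eh{\widehat{\mathbf E}}
\newcommand\Ah{\widehat A}
\newcommand\T{\mathbb T}
\newcommand\V{\mathbb V}
\newcommand\Li{\mathcal L}
\newcommand\Ev{\mathcal E}
\newcommand\Rn{\mathcal R_n}
\newcommand\Tr{\mathcal T}
\newcommand\Hd{\mathsf H}
\newcommand\eps{\varepsilon}
\newcommand\pa[1]{\overleftarrow{#1}}
\newcommand\fl[1]{\lfloor #1\rfloor}
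\newcommand\cl[1]{\lceil #1\rceil}
\newcommand\ee[1]{\mathrm e^{#1}}

\title{\textbf{A short proof of the scaling limit of the subdiffusive random walk on a Galton--Watson tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Raph\'elis proved that the height and the trace of the subdiffusive random walk on a Galton--Watson tree in random environment converge jointly, under the quenched law, to a stable height process and the real tree it codes. We give a short proof under the same hypotheses. The long tail estimate at the centre of the original argument is replaced by an exact identity for the generating function of the return time. The identity also gives a formula for the scaling constant.
\end{abstract}

\section{Introduction}

Let $N$ be a random sequence of real numbers, which may be empty, finite or infinite, and let $\V=(\T,(V(u))_{u\in\T})$ be the branching random walk it generates. Thus the root $\rho$ has $V(\rho)=0$, and the displacements of the children of each vertex form an independent copy of $N$. Vertices are labelled by words in the usual way. We write $|u|$ for the generation of $u$, $\pa u$ for its parent, $u_0,\dots,u_{|u|}=u$ for its ancestors, and $\T_u$ for the subtree rooted at $u$. The law of $\V$ is $\Pb$, and $\Pb^*$ is this law conditioned on survival. Set
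\[
A_u:=\ee{-(V(u)-V(\pa u))}.
\]
The weights of the children of the root are written $A_1,A_2,\dots$

Given $\V$, the walk $(X_n)$ starts at $\rho$. From $u$ it jumps to $\pa u$ or to a child $v$, with probabilities proportional to $1$ and to $A_v$. It is reflected at an extra vertex $\pa\rho$, of height $-1$. Its quenched law is $\Pa^\V$, and the annealed law $\Pa$ is the average of $\Pa^\V$ under $\Pb$. The \emph{trace} $\Rn$ is the set $\{X_0,\dots,X_n\}$ with the graph distance.

Let $\psi(t):=\Eb[\sum_iA_i^t]$, $\psi'(t):=\Eb[\sum_iA_i^t\ln A_i]$ and $\kappa:=\inf\{t>1:\psi(t)\ge1\}$. The hypotheses are those of~\cite{dR}:
\begin{gather}
\psi(0)\in(1,\infty],\qquad \min_{[0,1]}\psi=1,\qquad \psi'(1)<0,\tag{$\mathbf{H_c}$}\\
\psi(\kappa)=1,\qquad \Eb\Big[\sum_iA_i^\kappa\ln^+A_i\Big]<\infty,\qquad \Eb\Big[\Big(\sum_iA_i\Big)^\kappa\Big]<\infty.\tag{$\mathbf{H_\kappa}$}
\end{gather}
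They imply that $\psi(1)=1$ and that $\psi<1$ on $(1,\kappa)$. We call $N$ \emph{non-lattice} if there is no $a>0$ such that almost surely all its terms lie in $a\mathbb Z$.

The model goes back to R.~Lyons and R.~Pemantle~\cite{LP}. Y.~Hu and Z.~Shi~\cite{HS} found the displacement exponent $1-1/(\kappa\wedge2)$. In the diffusive case, the height converges to reflected Brownian motion. This was shown by Y.~Peres and O.~Zeitouni~\cite{PZ} for a constant bias, by G.~Faraud~\cite{Fa} for large $\kappa$, and by E.~A\"id\'ekon and L.~de Raph\'elis~\cite{AdR}, together with the trace, for $\kappa>2$. The case $\kappa\in(1,2]$ was settled by de Raph\'elis~\cite{dR}, and is our subject.

The limit is described as follows. Let $Y$ be the spectrally positive stable process with $E[\ee{-\lambda Y_t}]=\ee{t\lambda^\kappa}$, and let $H$ be its height process in the sense of~\cite{DLG}. The process $H$ is continuous and self-similar of index $1-1/\kappa$. For $\kappa=2$ it has the law of $\sqrt2|B|$, where $B$ is a standard Brownian motion. For a continuous function $x\ge0$, let $\Tr_x$ be the real tree coded by $x$ on $[0,1]$: it is the quotient of $[0,1]$ by the pseudo-distance $d_x(s,t):=x(s)+x(t)-2\min_{[s,t]}x$, pointed at~$0$.

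\begin{theorem}[de Raph\'elis~\cite{dR}]\label{th:main}
Assume $(\mathbf{H_c})$ and $(\mathbf{H_\kappa})$ with $\kappa\in(1,2]$, and let $N$ be non-lattice. With $C^\star\in(0,\infty)$ given by~\eqref{eq:Cstar} below, set
\[
c_n:=n^{1-1/\kappa},\quad H^\star:=C^\star H\quad\text{if }\kappa<2,\qquad\qquad
c_n:=\sqrt{n/\ln n},\quad H^\star:=C^\star|B|\quad\text{if }\kappa=2.
\]
Then for $\Pb^*$-almost every $\V$, under $\Pa^\V$,
\[
c_n^{-1}\Big((|X_{\fl{nt}}|)_{t\ge0},\ \Rn\Big)\Longrightarrow\big(H^\star,\ \Tr_{H^\star}\big)
\]
for the product of the Skorokhod and the pointed Gromov--Hausdorff topologies.
\end{theorem}

To define the constant, let $W$ be the limit of the martingale $W_n:=\sum_{|u|=n}\ee{-V(u)}$. A superscript $u$, as in $W^u$, indicates the same quantity computed in the subtree $\T_u$. Under an auxiliary probability $\Ph$, let $\Ah,\Ah_1,\Ah_2,\dots$ be i.i.d.\ with $\Eh[f(\Ah)]=\Eb[\sum_iA_if(A_i)]$, and put
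\begin{equation}\label{eq:RD}
R:=1+\sum_{j\ge1}\Ah_1\cdots\Ah_j,\qquad
c_R:=\frac{\Eh[R^{\kappa-1}-(R-1)^{\kappa-1}]}{(\kappa-1)\psi'(\kappa)},\qquad
D:=\Eb\Big[W^\kappa-\sum_i(A_iW^i)^\kappa\Big].
\end{equation}
Then
\begin{equation}\label{eq:Cstar}
\begin{aligned}
K&:=\Gamma(\kappa)\Gamma(2-\kappa)\,c_RD,&\qquad C^\star&:=2^{1/\kappa-1}K^{-1/\kappa}&\qquad&\text{if }\kappa<2,\\
K&:=c_RD,& C^\star&:=\sqrt{2/K}&&\text{if }\kappa=2.
\end{aligned}
\end{equation}

\begin{remark}
In~\cite{dR} the constant involves a limit which is not evaluated. For $\kappa=2$, formula~\eqref{eq:Cstar} reads $(C^\star)^2=2\,\Eb[\sum_iA_i^2\ln A_i]\,/\,\Eb[\sum_{i\ne j}A_iA_j]$.
\end{remark}

We keep the frame of~\cite{AdR,dR}, which builds on~\cite{KKS,Mi,dR0}: the vertices that the walk enters only once form a critical Galton--Watson forest. The difficulty is to show that its offspring variable $L$ is attracted to a stable law. In~\cite{dR} this takes a long study of a size-biased trace, modelled on Kesten, Kozlov and Spitzer~\cite{KKS}. D.~Qian and Y.~Xiao~\cite{QX} also use the size-biased trace, for a related model, and A.~Kagan~\cite{Ka} deduces limit laws for return times from the tail of $L$.

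We go in the opposite direction, from the return time to $L$. The quenched generating function of the return time solves a recursion studied by Hu~\cite{Hu}, after~\cite{HS}. For $\kappa\le2$, the analysis in~\cite{Hu} gives its order of magnitude but no equivalent, and P.~Rousselin~\cite{Ro} meets the same obstacle for conductances. Our main observation is that testing the recursion against the function $x\mapsto\Eh[x/(1+xR)]$ removes this obstacle (Lemma~\ref{lem:key}). The rest of the argument is also lighter. The time change needs only a first moment, and the trace is read off the height process, so that no limit theorem for forests with edge lengths is required.

No result of~\cite{AdR,dR0,dR,Hu} is assumed. Besides a few classical tools named where they are used, we rely on the invariance principle for single-type Galton--Watson forests (Theorem~\ref{th:DLG}) and on the tail of the one-dimensional series $R$ (Theorem~\ref{th:KG}).

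Section~\ref{sec:outline} proves an annealed limit theorem for independent excursions, given two propositions. These are proved in Sections~\ref{sec:local} and~\ref{sec:gf}. Section~\ref{sec:final} passes to the quenched law and to the trace. Throughout, $p\in(1,\kappa)$ is fixed, so that $\psi(p)<1$, and $C,c$ are positive constants which may change from line to line.

\section{Outline of the proof}\label{sec:outline}

From now on we start the walk at $\pa\rho$. This shifts time by one step and does not affect Theorem~\ref{th:main}. Let $T_k$ be the time of the $k$th return to $\pa\rho$. These times are almost surely finite; a proof covering infinite degrees is given after~\eqref{eq:mean}. The pieces of path between successive returns are the \emph{excursions}, and $\mathbf Q$ denotes the annealed law of the first one.

Let $(X^F_i)_{i\ge0}$ be the concatenation of i.i.d.\ excursions of law $\mathbf Q$. We regard them as taking place in disjoint trees whose roots share the parent $\pa\rho$.

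\begin{proposition}\label{prop:forest}
We have $c_n^{-1}(|X^F_{\fl{nt}}|)_{t\ge0}\Longrightarrow H^\star$.
\end{proposition}

\subsection{Reduction to the cut vertices}

Consider the first $k$ excursions of $X$. For $u\in\T$, let $\beta_k(u)$ be the number of steps from $\pa u$ to $u$. Call $u$ a \emph{cut vertex} if $\beta_k(u)=1$, and let
\[
\gamma_k(u):=\#\{1\le r\le|u|:\beta_k(u_r)=1\}.
\]
If $v$ is a cut vertex, the walk is in $\T_v$ during a single interval of time. Together with the entrance and exit steps, and relabelled so that $v$ becomes the root, this piece of path is an excursion, which we call $e_v$.

For $\ell\ge1$, let $\Li_{k,\ell}$ be the set of cut vertices of height at least $\ell$ that have no strict ancestor with these two properties. The \emph{pruned path} is obtained from $(X_i)_{i\le T_k}$ by replacing $e_v$ with $(\pa v,v,\pa v)$ for each $v\in\Li_{k,\ell}$. It determines $\Li_{k,\ell}$.

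\begin{lemma}\label{lem:branch}
Under $\Pa$, given the pruned path, the excursions $(e_v)_{v\in\Li_{k,\ell}}$ are i.i.d.\ with law $\mathbf Q$.
\end{lemma}

\begin{proof}
In the quenched probability of a finite path, group the steps according to the vertex they leave. The factor of $u$ depends only on the copy of $N$ attached to the word $u$, and is zero if a required child is missing. These copies are i.i.d. Hence the annealed probability of the path is $\prod_uw(s_u)$, where $s_u$ lists the directions taken from $u$ and $w$ is a fixed function.

The paths with a given pruned path are obtained by inserting an arbitrary excursion at each $v\in\Li_{k,\ell}$. The factors with $u\in\T_v$ multiply to $\mathbf Q(e_v)$, and all other factors depend only on the pruned path.
\end{proof}

Now take $k=1$, so that $\rho$ is a cut vertex. The \emph{block} of a cut vertex $v$ is the set of edges $(\pa u,u)$ such that $v$ is the last cut vertex among $u_0,\dots,u_{|u|}$. Let
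\[
L:=\#\Li_{1,1},\qquad \tau:=2\sum_{u:\ \gamma_1(u)=0}\beta_1(u).
\]
Thus $\tau$ is the number of steps spent in the block of $\rho$. Both variables are functions of the pruned path for $k=\ell=1$, and
\begin{equation}\label{eq:T}
T_1=\tau+\sum_{v\in\Li_{1,1}}\mathrm{length}(e_v).
\end{equation}

We need the following two facts.

\begin{proposition}\label{prop:lln}
There is $\mu\in[1,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $\Ea[L]=1$ and $\Ea[\tau]=2\mu$.
\item[(ii)] For $\delta\in(0,1)$, let $\Ev(k,\ell,\delta)$ be the event that every $u$ with $\beta_k(u)\ge1$ satisfies
\[
\big|\mu\gamma_k(u)-|u|\big|\le\delta|u|+\ell.
\]
Then $\Pa(\Ev(k,\ell,\delta)^c)\le Ck^2\ee{-c\ell}$ for all $k,\ell\ge1$, where $C,c$ depend on $\delta$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:gf}
The constant $K$ is positive and finite, and as $x\downarrow0$,
\[
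\Ea[(1-x)^L]-(1-x)\sim
\begin{cases}\mu Kx^\kappa&\text{if }\kappa<2,\\ \mu Kx^2\ln(1/x)&\text{if }\kappa=2.\end{cases}
\]
\end{proposition}

\subsection{Convergence of the height process of the reduced forest}

Define cut vertices, blocks and $\gamma:=\gamma_1$ separately in each excursion of $X^F$, and set $\gamma(\pa\rho):=-1$. The cut vertices, with the ancestral order, form the \emph{reduced forest}, in which $v$ has generation $\gamma(v)$. List them as $v_0,v_1,\dots$ in order of first visit. The subtree of a cut vertex is never entered twice, so this is the depth-first order, siblings being ranked by their time of visit. Hence $\Hd_j:=\gamma(v_j)$ is the height process of the reduced forest.

Let $L_j$ be the number of children of $v_j$ in the reduced forest, and $\tau_j$ the number of steps spent in its block. By Lemma~\ref{lem:branch} with $k=\ell=1$, applied successively to $v_0,v_1,\dots$, the pairs $(L_j,\tau_j)$ are i.i.d.\ copies of $(L,\tau)$. In particular the reduced forest is a Galton--Watson forest.

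\begin{quoted}[Duquesne and Le Gall {\cite[Theorems 2.3.1 and 2.3.2]{DLG}}]\label{th:DLG}
Let $(\Hd_j)$ be the height process of a critical Galton--Watson forest with offspring numbers $(L_j)$. If $a_n^{-1}\sum_{j<n}(L_j-1)\Longrightarrow Y_1$ for some sequence $a_n\to\infty$, then $\frac{a_n}n(\Hd_{\fl{nt}})_{t\ge0}\Longrightarrow H$ in the Skorokhod topology.
\end{quoted}

Take $a_n:=(\mu Kn)^{1/\kappa}$ if $\kappa<2$, and $a_n:=(\frac12\mu Kn\ln n)^{1/2}$ if $\kappa=2$. For $\lambda>0$ and $s=\ee{-\lambda/a_n}$, Proposition~\ref{prop:gf} gives
\[
\Ea\big[\ee{-\lambda(L-1)/a_n}\big]^n=\Big(1+\frac{\Ea[s^L]-s}s\Big)^n\longrightarrow\ee{\lambda^\kappa}.
\]
Convergence of Laplace transforms on an open interval, to that of a probability law, implies convergence in law~\cite{MRS}. So Theorem~\ref{th:DLG} applies:
\begin{equation}\label{eq:red}
\frac{a_n}n(\Hd_{\fl{nt}})_{t\ge0}\Longrightarrow H.
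\end{equation}

\subsection{Proof of Proposition~\ref{prop:forest}}

For $i\ge1$, let $v_{J(i)}$ be the last cut vertex discovered by time $i$. Note that $J(i)<i$. Writing $J=J(i)$, we claim that
\begin{gather}
\Hd_{J+1}-1\le\gamma(X^F_i)\le\Hd_J,\label{eq:sandwich}\\
0\le\sum_{j\le J}\tau_j-i\le\sum_{j:\ v_j\text{ is an ancestor of }v_J}\tau_j.\label{eq:time}
\end{gather}
Indeed, the walk has stayed in the subtree of each cut ancestor of $X^F_i$ since discovering it, so such a vertex is an ancestor of $v_J$. Each strict cut ancestor of $v_{J+1}$ has been discovered by time $i$ and its subtree has not been left, so it is an ancestor of $X^F_i$. This gives~\eqref{eq:sandwich}. The first $i$ steps lie in the blocks of $v_0,\dots,v_J$, and the walk has finished with all these blocks except possibly those of the ancestors of $v_J$. This gives~\eqref{eq:time}.

Fix an integer $a\ge1$. For $i\le an$ and any $M>0$, the right side of~\eqref{eq:time} is at most
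\[
M\Big(1+\max_{j\le an}\Hd_j\Big)+\sum_{j\le an}\tau_j\mathbf 1_{\{\tau_j>M\}}.
\]
After division by $n$, the first term tends to $0$ in probability by~\eqref{eq:red}. The second tends to $a\Ea[\tau;\tau>M]$, which is small for large $M$. The law of large numbers for $(\tau_j)$ now yields $n^{-1}\max_{i\le an}|2\mu J(i)-i|\to0$ in probability. Since $H$ is continuous, \eqref{eq:red} and~\eqref{eq:sandwich} imply
\[
\frac{a_n}n\big(\gamma(X^F_{\fl{nt}})\big)_{t\ge0}\Longrightarrow(H_{t/(2\mu)})_{t\ge0}.
\]

Let $\ell=\cl{\ln^2n}$ and $\delta\le1/2$. By Proposition~\ref{prop:lln}(ii), with probability tending to one, $\Ev(1,\ell,\delta)$ holds for each of the first $an$ excursions. Every $u\ne\pa\rho$ visited by time $an$ then satisfies $||u|-\mu\gamma(u)|\le2\delta\mu\gamma(u)+2\ell$. As $\delta$ is arbitrary,
\[
\frac{a_n}n\big(|X^F_{\fl{nt}}|\big)_{t\ge0}\Longrightarrow(\mu H_{t/(2\mu)})_{t\ge0}\overset{\text{law}}=\mu(2\mu)^{1/\kappa-1}H.
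\]
On substituting the value of $a_n$, the powers of $\mu$ cancel and we obtain the constant~\eqref{eq:Cstar}.\qed

\section{Study of the local times and change of measure}\label{sec:local}

\subsection{The many-to-one formula}

We rederive the formula of~\cite{AdR}. Given $\V$, the walk can be built from independent sequences of i.i.d.\ exit directions, one sequence per vertex. If $v$ is a child of $u$, then $\beta_k(v)$ is the number of exits from $u$ to $v$ before the $\beta_k(u)$th exit to $\pa u$. Along a line of descent, $\beta_k$ is therefore a Markov chain started at $k$. Its step into $v$ has the negative binomial kernel $n_{A_v}$, where
\[
n_a(i,j):=\binom{i+j-1}j\frac{a^j}{(1+a)^{i+j}}.
\]
The law $n_a(i,\cdot)$ has mean $ia$, so
\begin{equation}\label{eq:meanbeta}
\Ea^\V[\beta_k(u)]=k\ee{-V(u)}.
\end{equation}

Let $(\xi_j)$ be the Markov chain on $\{1,2,\dots\}$ with transition probabilities $\Eh[n_{\Ah}(i+1,j-1)]$, started at $k$ under $\Ph_k$. We have $j\,n_a(i,j)=i\,a\,n_a(i+1,j-1)$ for $i,j\ge1$. Apply this at each step of the line from $\rho$ to $u$, sum over $u$, and average over the environment one generation at a time. For every $f\ge0$ we obtain
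\begin{equation}\label{eq:m21}
\Ea\Big[\sum_{|u|=j}\beta_k(u)f\big(\beta_k(u_1),\dots,\beta_k(u_j)\big)\Big]=k\,\Eh_k[f(\xi_1,\dots,\xi_j)].
\end{equation}

Let $\sigma_1<\sigma_2<\cdots$ be the times $j\ge1$ at which $\xi_j=1$. As in~\cite{AdR,dR}, we control them with a Lyapunov function. Here Jensen's inequality supplies one.

\begin{lemma}\label{lem:return}
For all $k\ge1$ and $j\ge0$, we have $\Ph_k(\sigma_1>j)\le Ck\ee{-cj}$.
\end{lemma}

\begin{proof}
Let $\alpha:=p-1\in(0,1)$, so that $\Eh[\Ah^\alpha]=\psi(p)$. By concavity and subadditivity of $x\mapsto x^\alpha$,
\[
\Eh_i[\xi_1^\alpha]\le\Eh\big[(1+(i+1)\Ah)^\alpha\big]\le\psi(p)i^\alpha+2.
\]
Also $\pi_i:=\Ph_i(\xi_1=1)>0$ for every $i$. Fix $r_0\in(\psi(p),1)$, and choose $M\ge1$ such that $\psi(p)i^\alpha+3-M\pi_i\le r_0i^\alpha$ for all $i$. This is possible because only finitely many $i$ impose a constraint. With $f(i):=i^\alpha+M$ and $r:=\max(r_0,1-1/M)<1$, we get
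\[
\Eh_i[f(\xi_1);\xi_1\ne1]\le\psi(p)i^\alpha+2+M(1-\pi_i)\le r_0i^\alpha+M-1\le rf(i).
\]
Iterating gives $\Ph_k(\sigma_1>j)\le r^jf(k)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lln}}

Set $\mu:=\Eh_1[\sigma_1]$. By~\eqref{eq:m21},
\[
\Ea[L]=\sum_{j\ge1}\Ph_1(\sigma_1=j)=1,\qquad\Ea[\tau]=2\sum_{j\ge0}\Ph_1(\sigma_1>j)=2\mu.
\]

For (ii), let $\nu_j:=\#\{m:\sigma_m\le j\}$ and $m_\pm:=\cl{(1\pm\delta)j/\mu}$. If $|\mu\nu_j-j|>\delta j$, then $\sigma_{m_+}\le j$ or $\sigma_{m_-}>j$. So one of the events
\[
\{\sigma_{m_+}-\sigma_1\le j\},\qquad\{\sigma_{m_-}-\sigma_1>(1-\delta/2)j\},\qquad\{\sigma_1>\delta j/2\}
\]
occurs. The increments $\sigma_{m+1}-\sigma_m$ are i.i.d.\ with mean $\mu$, and have an exponential moment by Lemma~\ref{lem:return}. Cram\'er's bound for the first two events and Lemma~\ref{lem:return} for the third give
\[
\Ph_k(|\mu\nu_j-j|>\delta j)\le Ck\ee{-cj}.
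\]
Since $|\mu\gamma_k(u)-|u||\le\mu|u|$, a vertex violating the inequality in (ii) has $|u|>\ell/\mu$. By~\eqref{eq:m21}, the expected number of visited vertices violating it is at most $k\sum_{j>\ell/\mu}Ck\ee{-cj}$.\qed

\section{Proof of Proposition~\ref{prop:gf}}\label{sec:gf}

\subsection{The recursion for the return time}

This subsection uses nothing from Sections~\ref{sec:outline} and~\ref{sec:local}. For $\eps\in(0,1/2]$, with the convention $(1-\eps)^\infty=0$, set
\[
q:=1-\Ea^\V\big[(1-\eps)^{T_1/2}\big]\in[\eps,1],\qquad S:=\sum_iA_iq^i,\qquad b=b(\eps):=\Eb[q]=\Eb[S].
\]
The $q^i$ are i.i.d.\ copies of $q$, independent of $(A_i)$. A finite excursion consists of its first step, a finite sequence of excursions into the subtrees $\T_i$, and its last step. Therefore
\[
1-q=\frac{1-\eps}{1+W_1}\sum_{m\ge0}\Big(\frac{\sum_iA_i(1-q^i)}{1+W_1}\Big)^m=\frac{1-\eps}{1+S}.
\]
This is the recursion of~\cite{Hu}:
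\begin{equation}\label{eq:rec}
q=\frac{\eps+S}{1+S}.
\end{equation}
The variable $q-S=(\eps-S^2)/(1+S)$ is centred. Moreover $\Eb[1/(1+S)]\ge1/(1+b)\ge1/2$. Hence
\begin{equation}\label{eq:mean}
\frac\eps2\le\Eb\Big[\frac{S^2}{1+S}\Big]\le\eps,\qquad\Eb|q-S|\le2\eps.
\end{equation}
By Jensen's inequality $b^2/(1+b)\le\eps$, so $b\to0$ as $\eps\to0$. As $\Pa(T_1=\infty)\le b$, this proves that the walk is recurrent.

We next use an inequality of Neveu~\cite{Ne}. If the $\zeta_i$ are i.i.d.\ copies of $\zeta\ge0$, independent of $(A_i)$, then
\begin{equation}\label{eq:neveu}
\Eb\Big[\Big(\sum_iA_i\zeta_i\Big)^p\Big]\le\psi(p)\Eb[\zeta^p]+\Eb[W_1^p]\,\Eb[\zeta]^p.
\end{equation}
To see this, write $(\sum_ix_i)^p\le\sum_ix_i^p+\sum_ix_i(\sum_{j\ne i}x_j)^{p-1}$ and apply Jensen's inequality given $(A_i)$.

By~\eqref{eq:neveu} and induction, $(W_n)$ is bounded in $L^p$. So $W\in L^p$, $\Eb[W]=1$ and $W=\sum_iA_iW^i$. The number $\Pb(W=0)$ is then a fixed point in $[0,1)$ of the offspring generating function, hence is the extinction probability. Thus $W>0$ holds $\Pb^*$-almost surely.

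The convergence of $q/b$ to $W$ is due to Hu~\cite{Hu}. We include a short proof with a rate.

\begin{lemma}\label{lem:W}
We have $b\ge c\eps^{1/p}$ and $\Eb|q/b-W|\le C\eps^c$.
\end{lemma}

\begin{proof}
By~\eqref{eq:neveu}, $\|S\|_p\le\psi(p)^{1/p}\|q\|_p+Cb$. Since $q\le\eps+S\le b+S$ and $\|q\|_p<\infty$, it follows that $\|q\|_p+\|S\|_p\le Cb$. As $S^2/(1+S)\le S^p$, \eqref{eq:mean} gives $\eps\le Cb^p$.

For $m\ge1$, telescoping over the generations gives
\[
q-bW=\sum_{|u|<m}\ee{-V(u)}(q^u-S^u)+\sum_{|u|=m}\ee{-V(u)}(q^u-bW^u).
\]
The first sum has $L^1$ norm at most $2m\eps$, by~\eqref{eq:mean}. Given the first $m$ generations, the terms of the second sum are independent and centred. For such variables the inequality of von Bahr and Esseen~\cite{vBE} states that $E|\sum x_u|^p\le2\sum E|x_u|^p$. So the second sum has $L^p$ norm at most $Cb\,\psi(p)^{m/p}$. Thus
\[
\Eb|q/b-W|\le Cm\eps^{1-1/p}+C\psi(p)^{m/p},
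\]
and we take $m=\cl{\ln(1/\eps)}$.
\end{proof}

\subsection{A harmonic function for the recursion}

We now look for an equivalent of $b$. One cannot simply replace $S$ by $bW$ in $\Eb[S^2/(1+S)]$: this expectation comes from rare large values of $S/b$, which Lemma~\ref{lem:W} does not describe. We choose instead a test function for which the contribution of a single large child cancels. It is built from the series $R$ of~\eqref{eq:RD}.

\begin{quoted}[Kesten~\cite{Ke}, Goldie {\cite[Theorem 4.1]{Go}}]\label{th:KG}
Let $M,M_1,M_2,\dots$ be i.i.d.\ and positive. Assume that $E[M^\alpha]=1$ and $E[M^\alpha\ln^+M]<\infty$ for some $\alpha>0$, and that $\ln M$ is not supported by any $a\mathbb Z$. Then $R:=1+\sum_{j\ge1}M_1\cdots M_j$ is almost surely finite, and
\[
\lim_{t\to\infty}t^\alpha P(R>t)=\frac{E[R^\alpha-(R-1)^\alpha]}{\alpha E[M^\alpha\ln M]}\in(0,\infty).
\]
\end{quoted}

By $(\mathbf{H_\kappa})$ and the non-lattice assumption, this applies to $M=\Ah$ and $\alpha=\kappa-1$. So $\Ph(R>t)\sim c_Rt^{1-\kappa}$. For $x\ge0$, let
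\[
\eta(x):=\Eh\Big[\frac{xR}{1+xR}\Big]=\int_0^\infty\frac{x\,\Ph(R>t)}{(1+xt)^2}\,\mathrm dt.
\]
This function is increasing and concave, and vanishes at $0$. In particular it is subadditive. If $\kappa<2$, substitute $s=xt$ and use $\int_0^\infty s^{1-\kappa}(1+s)^{-2}\,\mathrm ds=\Gamma(\kappa)\Gamma(2-\kappa)$. If $\kappa=2$, the range $1\le t\le1/x$ dominates the integral. As $x\downarrow0$, we find
\begin{equation}\label{eq:eta}
\eta(x)\sim\begin{cases}\Gamma(\kappa)\Gamma(2-\kappa)\,c_R\,x^{\kappa-1}&\text{if }\kappa<2,\\ c_R\,x\ln(1/x)&\text{if }\kappa=2.\end{cases}
\end{equation}
Consequently, the increasing functions $\eta_b(z):=\eta(bz)/\eta(b)$, for $b\in(0,1]$, satisfy
\begin{equation}\label{eq:etab}
\eta_b(z)\xrightarrow[b\to0]{}z^{\kappa-1}\ \text{ locally uniformly in }z\ge0,\qquad\eta_b(z)\le C(1+z^{\kappa-1}).
\end{equation}
For $\kappa<2$ the bound holds because $\eta(x)\le Cx^{\kappa-1}$ for all $x$. For $\kappa=2$ it holds by concavity.

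\begin{lemma}\label{lem:key}
We have $D\in(0,\infty)$, and $\eps\sim D\,b\,\eta(b)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let
\[
g(x):=\Eh\Big[\frac x{1+xR}\Big]=x-x\eta(x),\qquad
G(y):=\Eb\Big[\sum_ig(A_iy)\Big]=\Eh\Big[\frac y{1+y(R-1)}\Big].
\]
The last equality holds because $R-1$ is the product of $\Ah_1$ and an independent copy of $R$. Substituting $y=x/(1+x)$ gives the harmonicity relation
\begin{equation}\label{eq:harm}
G\Big(\frac x{1+x}\Big)=g(x).
\end{equation}
We now compute $\Eb[\sum_ig(A_iq^i)-g(S)]$ in two ways, first with $g(x)=x-x\eta(x)$, and then with the definition of $G$ and~\eqref{eq:harm}. This gives the exact identity
\begin{equation}\label{eq:identity}
\Eb\Big[\sum_iA_iq^i\big(\eta(S)-\eta(A_iq^i)\big)\Big]=\Eb\Big[G(q)-G\Big(\frac S{1+S}\Big)\Big].
\end{equation}

\emph{The right side.} By~\eqref{eq:rec}, the two arguments of $G$ differ by $\eps/(1+S)$. They tend to $0$ in probability, as does $S$. The derivative $G'(y)=\Eh[(1+y(R-1))^{-2}]$ lies in $[0,1]$ and tends to $1$ as $y\to0$. By bounded convergence, the right side of~\eqref{eq:identity} is equivalent to $\eps$.

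\emph{The left side.} Put $\zeta_i:=q^i/b$ and $\Sigma_i:=\sum_{j\ne i}A_j\zeta_j$. The left side equals $b\,\eta(b)\,\Eb[\sum_iA_i\Delta_i]$, where
\[
\Delta_i:=\zeta_i\big(\eta_b(A_i\zeta_i+\Sigma_i)-\eta_b(A_i\zeta_i)\big).
\]
By subadditivity and~\eqref{eq:etab},
\begin{equation}\label{eq:dom}
0\le\Delta_i\le C\zeta_i(1+\Sigma_i^{\kappa-1})\le C\zeta_i(2+\Sigma_i).
\end{equation}
Condition on $\mathbf A:=(A_j)_j$ and let $\eps\to0$ along a sequence. The variables $\zeta_i$ and $\Sigma_i$ are independent, and by Lemma~\ref{lem:W} they converge in $L^1$ to $W^i$ and $W-A_iW^i$. So the last term of~\eqref{eq:dom} converges in $L^1$, and $\Delta_i$ is uniformly integrable. With~\eqref{eq:etab} we get
\[
\Eb[\Delta_i\mid\mathbf A]\longrightarrow\Eb\big[W^i\big(W^{\kappa-1}-(A_iW^i)^{\kappa-1}\big)\,\big|\,\mathbf A\big].
\]
By~\eqref{eq:dom} and Jensen's inequality, $\Eb[\Delta_i\mid\mathbf A]\le C(1+W_1^{\kappa-1})$, and
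\[
\Eb\Big[\sum_iA_i(1+W_1^{\kappa-1})\Big]=1+\Eb[W_1^\kappa]<\infty.
\]
Dominated convergence now shows that $\Eb[\sum_iA_i\Delta_i]\to D$ and that $D<\infty$. Finally, since $\psi(0)>1$, with positive probability at least two of the $A_iW^i$ are nonzero. Hence $D>0$.
\end{proof}

\begin{remark}
The series $R$ already appears in~\cite{AdR}, in the left eigenvector $(\mathsf a_i)$ of the mean matrix of the local times. Up to a constant factor, $G(y)=\sum_i\mathsf a_i(1-(1-y)^i)$. Differences such as $D$ are familiar from implicit renewal theory~\cite{Go,JO}.
\end{remark}

\subsection{From the return time to $L$}

By~\eqref{eq:T} and Lemma~\ref{lem:branch},
\[
1-b=\Ea\big[(1-\eps)^{T_1/2}\big]=\Ea\big[(1-\eps)^{\tau/2}(1-b)^L\big].
\]
Since $0\le1-(1-\eps)^{\tau/2}\le\eps\tau/2$ and $\Ea[\tau/2]=\mu$, dominated convergence and Lemma~\ref{lem:key} give
\[
\Ea[(1-b)^L]-(1-b)=\Ea\Big[\big(1-(1-\eps)^{\tau/2}\big)(1-b)^L\Big]\sim\mu\eps\sim\mu D\,b\,\eta(b).
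\]
The function $b(\eps)$ is continuous, is at least $\eps$, and tends to $0$ with $\eps$. So every small $x>0$ equals $b(\eps)$ for some $\eps\le x$. In view of~\eqref{eq:eta}, Proposition~\ref{prop:gf} follows.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:final}

As in~\cite{AdR,dR}, we discard the part of the walk below a line of cut vertices at height of order $\ln^2n$. Fix $\theta\in(1/p,1)$ and let
\[
k:=\fl{n^\theta},\qquad\ell:=\cl{\ln^2n}.
\]

\begin{lemma}\label{lem:good}
For $\Pb^*$-almost every $\V$, and for all $a\ge1$ and $\delta\in(0,1)$, the $\Pa^\V$-probability of
\[
\mathcal G_n(a,\delta):=\{T_k>an\}\cap\Ev(k,\ell,\delta)\cap\Big\{\sum_{|u|\le7\ell}\beta_k(u)\le\delta n\Big\}
\]
tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat countably many pairs $(a,\delta)$. By Lemma~\ref{lem:W} and the Borel--Cantelli lemma, $q/b\to W>0$ along $\eps=2^{-j}$, $\Pb^*$-almost surely. Choose $\eps$ of this form in $(\frac1{2n},\frac1n]$. Then $kb\ge cn^{\theta-1/p}$, so $kq\to\infty$. The excursions are i.i.d.\ under $\Pa^\V$, and therefore
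\[
\Pa^\V(T_k\le an)\le(1-\eps)^{-an/2}(1-q)^k\longrightarrow0.
\]
Next, $\sum_n\Pa(\Ev(k,\ell,\delta)^c)<\infty$ by Proposition~\ref{prop:lln}, so $\Pa^\V(\Ev(k,\ell,\delta)^c)\to0$ almost surely. Finally, by~\eqref{eq:meanbeta}, the sum in the third event has quenched mean $k\sum_{j\le7\ell}W_j$. This is almost surely $O(k\ell)=o(n)$, and Markov's inequality concludes.
\end{proof}

Concatenate the excursions $(e_v)_{v\in\Li_{k,\ell}}$ in the order in which they occur. Continue with an auxiliary sequence of i.i.d.\ excursions of law $\mathbf Q$, independent of the environment and of the walk. Let $(h_n(i))_{i\ge0}$ be the height of the resulting path. By Lemma~\ref{lem:branch}, under $\Pa$ the process $h_n$ has exactly the law of $|X^F|$. We remove the average over the environment by the two-walk variance argument of Bolthausen and Sznitman~\cite{BS}.

\begin{lemma}\label{lem:quenched}
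For $\Pb$-almost every $\V$, under $\Pa^\V$, we have $c_n^{-1}(h_n(\fl{nt}))_{t\ge0}\Longrightarrow H^\star$.
\end{lemma}

\begin{proof}
Let $F$ be a continuous function from the Skorokhod space to $[0,1]$, and write $F_n(h):=F(c_n^{-1}h(\fl{n\,\cdot}))$. Run $2k$ excursions and split them into two batches of $k$. The first batch defines $h_n$. The second, with its own local times and its own auxiliary sequence, defines $h_n'$ in the same way. Given $\V$, the processes $h_n$ and $h_n'$ are i.i.d.

Define $\tilde h_n$ and $\tilde h_n'$ with the same two auxiliary sequences, but from the excursions $(e_v)_{v\in\Li_{2k,\ell}}$ that occur in the first and in the second batch respectively. By Lemma~\ref{lem:branch}, under $\Pa$ these are two independent copies of $|X^F|$.

If no vertex of height $\ell$ is visited by both batches, then $(h_n,h_n')=(\tilde h_n,\tilde h_n')$. By~\eqref{eq:meanbeta}, the contrary has probability at most
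\[
\Eb\Big[\sum_{|u|=\ell}\big(1\wedge k\ee{-V(u)}\big)^2\Big]\le k^p\psi(p)^\ell.
\]
Therefore
\[
\mathrm{Var}_\Pb\big(\Ea^\V[F_n(h_n)]\big)=\Ea[F_n(h_n)F_n(h_n')]-\Ea[F_n(\tilde h_n)F_n(\tilde h_n')]\le k^p\psi(p)^\ell,
\]
which is summable in $n$. Since $\Ea[F_n(h_n)]\to E[F(H^\star)]$ by Proposition~\ref{prop:forest}, we get $\Ea^\V[F_n(h_n)]\to E[F(H^\star)]$ almost surely. It remains to let $F$ run over a countable convergence-determining family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix an environment for which Lemmas~\ref{lem:good} and~\ref{lem:quenched} hold. Let $a\ge1$ and $\delta\le1/4$, and work on $\mathcal G_n(a,\delta)$. If $u$ is visited and $v$ is an ancestor of $u$, the definition of $\Ev(k,\ell,\delta)$ shows that
\begin{equation}\label{eq:gap}
\gamma_k(v)=\gamma_k(u)\quad\text{implies}\quad|u|-|v|\le2\delta|u|+2\ell.
\end{equation}

\emph{The height.} If $u$ is visited and $|u|=7\ell$, then~\eqref{eq:gap} forces $\gamma_k(u_\ell)<\gamma_k(u)$, so $u$ has an ancestor in $\Li_{k,\ell}$. Hence the vertices of $\Li_{k,\ell}$ have height at most $7\ell$, and the visited vertices outside their subtrees have height less than $7\ell$.

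Let $f(i)$ be the number of steps, among the first $i$, that belong to some $e_v$ with $v\in\Li_{k,\ell}$. If step $i$ belongs to $e_v$, then $|X_i|=|v|+h_n(f(i))$. Otherwise $|X_i|<7\ell$ and $h_n(f(i))=-1$. So for all $i\le an$,
\[
0\le|X_i|-h_n(f(i))\le7\ell,\qquad0\le i-f(i)\le2\sum_{|u|\le7\ell}\beta_k(u)\le2\delta n.
\]
Here $\ell=o(c_n)$, the numbers $a$ and $\delta$ are arbitrary, and $H^\star$ is continuous. Lemma~\ref{lem:quenched} therefore gives
\begin{equation}\label{eq:height}
c_n^{-1}(|X_{\fl{nt}}|)_{t\ge0}\Longrightarrow H^\star\qquad\text{under }\Pa^\V.
\end{equation}

\emph{The trace.} Let $i\le j\le n$, and let $u$ be the last common ancestor of $X_i$ and $X_j$. Their graph distance is $|X_i|+|X_j|-2|u|$. We claim that
\begin{equation}\label{eq:dist}
0\le|u|-\min_{i\le r\le j}|X_r|\le2\delta\max_{r\le n}|X_r|+2\ell+1.
\end{equation}
The lower bound holds because the walk visits $u$ between times $i$ and $j$. The upper bound is clear if $u=\pa\rho$. Otherwise, let $v$ be the last cut vertex among the ancestors of $u$, or $v=\rho$ if there is none. Both $X_i$ and $X_j$ lie in $\T_v$, and the subtree of a cut vertex is entered only once. So in either case the minimum is at least $|v|-1$. Since $\gamma_k(v)=\gamma_k(u)$, the claim follows from~\eqref{eq:gap}.

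Let $x_n$ be the linear interpolation of $i/n\mapsto(|X_i|+1)/c_n$. Pair the point $t\in[0,1]$ of $\Tr_{x_n}$ with the point $X_{\fl{nt}}$ of $c_n^{-1}\Rn$. By~\eqref{eq:dist}, this correspondence has distortion at most $4\delta\max_{[0,1]}x_n+(4\ell+6)/c_n$. The maximum is tight by~\eqref{eq:height}, and $\delta$ is arbitrary. So the pointed Gromov--Hausdorff distance between $c_n^{-1}\Rn$ and $\Tr_{x_n}$ tends to $0$ in probability.

Finally, the map $x\mapsto\Tr_x$ is continuous, because $|d_x-d_y|\le4\max_{[0,1]}|x-y|$. The joint convergence now follows from~\eqref{eq:height} and the continuous mapping theorem.
\end{proof}

\end{document}
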